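\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}^{\dagger}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\fsl}{\mathfrak{sl}}

\begin{document}

\title[Generators of the algebra of conformal blocks]{Generators of the algebra of type A conformal blocks via framed bundles}
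\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study generalized theta functions for $\SL_r$-bundles framed along an effective divisor with arbitrary multiplicities. On a projective line their algebra is generated in level one by explicit minors. On every smooth curve it is finitely generated, and its Hilbert function does not change when points collide. As an application, we show that the conjecture of Moon and Yoo on generators of the algebra of conformal blocks holds exactly for $r\le 3$. We also give a singular curve whose algebra of conformal blocks is not finitely generated.
\end{abstract}

\maketitle

\section{Introduction}

Moon and Yoo proved that the algebra $\VV$ of $\fsl_r$ conformal blocks on $\PP^1$ with $n$ distinct marked points is finitely generated (\cite[Theorem 1.1]{MY17}). We prove a stronger theorem, in which the generators are explicit and the points may collide.

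Let $G=\SL_r$, and let $D$ be an effective divisor on a smooth projective curve $C$. Let $\rM_{C,D}$ be the stack of $G$-bundles on $C$ with a trivialization, or \emph{framing}, over the subscheme $D$. With $\cL$ the determinant line bundle, set
\[
\FF_{C,D}:=\bigoplus_{\ell\ge0}\FF_{C,D,\ell},\qquad \FF_{C,D,\ell}:=\rH^0(\rM_{C,D},\cL^{\ell}).
\]

\begin{theorem}[Theorems \ref{thm:line} and \ref{thm:genus}]\label{thm:main}
Let $D$ have degree $n\ge1$ and arbitrary multiplicities.
\begin{enumerate}
\item If $C=\PP^1$, then $\FF_{C,D}$ is generated in level one. Explicitly, let $t$ be a coordinate on an affine line containing $D$. Then $\FF_{C,D}$ is the subalgebra of $\CC[G(\cO_D)][\Theta]$ generated by $\Theta$ and the products of $\Theta$ with the maximal minors of the complex $rn\times rd$ matrices
\[
K_d(g):=(\,g\mid tg\mid\cdots\mid t^{d-1}g\,),\qquad g\in G(\cO_D),\quad 1\le d\le n.
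\]
\item For every $C$, the algebra $\FF_{C,D}$ is finitely generated.
\item The dimension of $\FF_{C,D,\ell}$ depends only on $r$, $n$, $\ell$ and the genus of $C$.
\end{enumerate}
\end{theorem}

When $D$ is reduced, $\VV$ is the algebra of highest weight vectors for the action of $G^n$ on $\FF_{C,D}$. So Item (1) implies the theorem of Moon and Yoo. It also presents $\VV$ as a quotient of a finitely generated algebra that is independent of the marked points (Corollary \ref{cor:MY}).

Finite generation of $\VV$ is known on all stable pointed curves, in type A by Moon and Yoo (\cite{MY18}) and in the classical types by Zhang and Zhou (\cite{ZZ26}). Unpointed curves were treated by Belkale and Gibney in type A (\cite{BG19}) and by Wilson in types A and C (\cite{Wil21}). For three points on $\PP^1$, Fei studies type A conformal blocks through theta bases and polytopes (\cite{Fei26}). All of these results concern distinct marked points.

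Moon and Yoo conjectured that, on $\PP^1$, the algebra $\VV$ is generated by the sections whose classes are the primitive vectors of the extremal rays of the effective cone (\cite[Conjecture 1.4]{MY17}). For $r=2$ this follows from a theorem of Castravet and Tevelev (\cite{CT06}). For $r=3$ and \emph{general} points it follows from a theorem of Manon (\cite{Man13}), and the genericity was expected to be unnecessary (\cite[Remark 5.5]{MY17}). Our second result decides the conjecture in each rank.

\begin{theorem}\label{thm:conj}
Fix any $n\ge3$ distinct points on $\PP^1$.
\begin{enumerate}
\item (Proposition \ref{prop:three}) For $r=3$, the algebra $\VV$ is generated by its $3^{n-1}$ conformal blocks of level one. In particular the conjecture holds.
\item (Proposition \ref{prop:four}) For $r\ge4$ and $n\ge5$, the conjecture fails.
\end{enumerate}
\end{theorem}

Bundles on a singular curve are described by framings of its normalization along the conductor. One might therefore hope that finite generation holds on every reduced curve. It does not.

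\begin{theorem}[Section \ref{sec:singular}]\label{thm:singular}
Let $r\ge 2$.
\begin{enumerate}
\item Let $X$ be obtained from a smooth projective curve by contracting disjoint finite subschemes to reduced points. For any choice of smooth marked points, the algebra of conformal blocks on $X$ is finitely generated.
\item There is a connected reduced projective curve with four smooth marked points whose algebra of conformal blocks is not finitely generated.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For reduced $D$, Theorem \ref{thm:main}(1) can also be deduced from the rank-level duality of Nakanishi and Tsuchiya (\cite{NT92}). Our proof does not use that duality, and treats all $D$ at once.
\item The duals of the spaces $\FF_{\PP^1,D,\ell}$ appear in conformal field theory as spaces of coinvariants (see \cite{Fgn10}). For $r=2$, statements like Theorem \ref{thm:main}(3) go back to \cite{FKLMM01}. For $C=\PP^1$ and $n=2$, it is the equality of the dimensions of Zhu's algebra and the $C_2$-algebra, proved in \cite{FFL11}. The analogue for $E_8$ is false (\cite{GG09}).
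\item We do not determine the relations of $\FF_{\PP^1,D}$, or a minimal set of generators of $\VV$ for $r\ge4$.
\end{enumerate}
\end{remark}

Here is the plan of the proof of Theorem \ref{thm:main}. A framing is a map $\varphi:E\to\cO_D^r$ with $\det\varphi=1$, and we degenerate this equation to $\det\varphi=0$. Then $\varphi$ factors through a submodule of $\cO_D^r$ of colength $n$, and such submodules are parametrized by a tower of projective bundles. Write a twist of $E$ as the cokernel of a pencil of matrices. A vanishing theorem on the tower shows that every section is a polynomial in the pencil and in $\varphi$. Classical invariant theory then expresses it in terms of minors.

The description of bundles by pencils is standard (see \cite{Str87}), and the passage through the tower is the Kempf--Weyman method (\cite{Wey03}). The last step uses castling transforms, and is modeled on the determinantal description of quiver semi-invariants (\cite{DW00}).

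\subsection{Organization of the paper}
Section \ref{sec:framed} introduces the level one sections, and Section \ref{sec:degenerate} studies framings with zero determinant. Sections \ref{sec:main}, \ref{sec:conj} and \ref{sec:singular} prove Theorems \ref{thm:main}, \ref{thm:conj} and \ref{thm:singular}, respectively.

\subsection*{Notations and conventions}
The ground field is $\CC$, and $r\ge2$. We write $U\subset G$ for a maximal unipotent subgroup, $\omega_1,\dots,\omega_{r-1}$ for the fundamental weights, and $\omega_0=0$. The irreducible $G$-module of highest weight $\lambda$ is $V_\lambda$, and its dual is $V_{\lambda^*}$. The \emph{Cartan component} of a tensor product of irreducible modules is the submodule generated by the product of their highest weight vectors. When $C=\PP^1$ we omit $C$ from the notation.

\section{Moduli stack of framed bundles}\label{sec:framed}

This section relates framed bundles to conformal blocks and constructs the generators.

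\subsection{Framed bundles and conformal blocks}
Let $\rM_C$ be the stack of rank $r$ bundles $E$ on $C$ with trivialized determinant. It is smooth, and the fiber of $\cL$ at $E$ is $\det R\Gamma(E)^{-1}$. The stack $\rM_{C,D}$ is a $G(\cO_D)$-torsor over $\rM_C$.

Suppose that $D=p^1+\dots+p^n$ is reduced. The quotient of $\rM_{C,D}$ by the $n$-th power of a Borel subgroup is the stack of quasi parabolic bundles. Its Cox ring is the algebra of conformal blocks (\cite{Pau96,LS97}). Hence
\begin{equation}\label{eqn:U}
\VV=\FF_{C,D}^{U^n},\qquad
\FF_{C,D,\ell}=\bigoplus_{\vec\lambda}\VV_{\ell,\vec\lambda}\otimes V_{\lambda^1}\otimes\dots\otimes V_{\lambda^n},
\end{equation}
where each $\lambda^i$ has level at most $\ell$. (The other common convention dualizes all weights, which affects nothing below.) We use the theorem of Had\v{z}iev and Grosshans: if a reductive group acts rationally on a finitely generated algebra, the invariants of a maximal unipotent subgroup are finitely generated (\cite[Theorem 9.4]{Gro97}).

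We also use the factorization rule for dimensions of conformal blocks (\cite{TUY89}), and the following standard facts on $\PP^1$.
\begin{itemize}
\item The space $\VV_{1,(\omega_{a_1},\dots,\omega_{a_n})}$ has dimension one if $r$ divides $\sum a_i$, and is zero otherwise.
\item The space $\VV_{\ell,(\lambda,\mu)}$ has dimension one if $\mu=\lambda^*$, and is zero otherwise.
\item Fusion with $\omega_a$ is given by the Pieri rule, with the summands of level greater than $\ell$ removed.
\end{itemize}

\subsection{Sections of level one}\label{ssec:levelone}
Let $C=\PP^1$. Write $\cO_D=\CC[t]/(f)$ with $f=\prod_{i=1}^n(t-z_i)$, where the $z_i$ need not be distinct. Set $W:=\cO_D^r$ and $E(k):=E(k\infty)$.

For $d\ge0$, let $\rM^d\subset\rM$ be the open substack where $\rH^1(E(d-1))=0$. It is of finite type. The substack $\rM^0=BG$ parametrizes the trivial bundle, and is the nonvanishing locus of the canonical section $\Theta$ of $\cL$. For $d\ge1$ the complement of $\rM^d$ has codimension at least two. Indeed, a bundle in the complement has summands $\cO(a)$ and $\cO(b)$ with $a\le-2$ and $b\ge1$, so $h^1(\mathcal{E}nd\,E)\ge2$.

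On $\rM^d$ the spaces $E_d:=\rH^0(E(d-1))$ form a vector bundle of rank $rd$. The trivialization of $\det E$ at $\infty$ identifies $\det E_d$ with $\cL^{-1}$. Let
\[
\iota,\tau:E_d\to E_{d+1}
\]
be the inclusion and the multiplication by $t$. Any homomorphism $\varphi:E\to\cO_D^r$ induces maps $\psi_d:E_d\to W$ with
\begin{equation}\label{eqn:psi}
\psi_{d+1}\iota=\psi_d,\qquad\psi_{d+1}\tau=t\psi_d.
\end{equation}

For $d\ge1$, set $\Delta_d:=\bigwedge^{rd}\psi_d$. It is a section of $\cL\otimes\bigwedge^{rd}W$ on the stack of pairs $(E,\varphi)$ with $E\in\rM^d$. By the codimension estimate it extends to all pairs. Set $\Delta_0:=\Theta$. We call the coordinates of the $\Delta_d$, for $d\ge0$, the \emph{basic sections}. Their restrictions to $\rM_D$ lie in $\FF_{D,1}$.

If $E=\cO^r$, then $\varphi$ is a matrix $g$ over $\cO_D$, and $\psi_d$ is the matrix $K_d(g)$. So, up to nonzero constants, the basic sections are the elements listed in Theorem \ref{thm:main}(1).

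\section{Degenerate framings}\label{sec:degenerate}

We keep the notation of Section \ref{ssec:levelone}. The goal of this section is Proposition \ref{prop:poly}, which describes functions of a bundle and a map $\varphi$ with $\det\varphi=0$.

\subsection{A vanishing theorem}
Let $Y=Y_n$ be the variety of chains of submodules
\[
\CC[t]^r=\Lambda_0\supset\Lambda_1\supset\dots\supset\Lambda_n,\qquad\Lambda_{i-1}/\Lambda_i\cong\CC[t]/(t-z_i).
\]
It is a tower of $\PP^{r-1}$-bundles, and varies in a smooth projective family with $(z_1,\dots,z_n)\in\CC^n$. Since $f\Lambda_0\subset\Lambda_n$, there is an exact sequence of vector bundles
\[
0\to Q\to W\otimes\cO_Y\to T\to0,\qquad Q:=\Lambda_n/f\Lambda_0,\quad T=T_n:=\Lambda_0/\Lambda_n.
\]
The rank of $Q$ is $n(r-1)$.

\begin{lemma}\label{lem:T}
For $j\ge0$ and $i>j(r-1)/r$, we have $\rH^i(Y,(T^*)^{\otimes j})=0$.
\end{lemma}

\begin{proof}
We use induction on $n$, starting from the point $Y_0$. The map $\pi:Y_n\to Y_{n-1}$ is the bundle of quotient lines of $P:=\Lambda_{n-1}/(t-z_n)\Lambda_{n-1}$, and $T_n$ is an extension of $\pi^*T_{n-1}$ by $\cO(1)$. So it suffices to prove the same vanishing for
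\[
\pi^*(T_{n-1}^*)^{\otimes(j-k)}\otimes\cO(-k),\qquad0\le k\le j.
\]
For $k=0$ this is the induction hypothesis. For $0<k<r$ all direct images vanish. For $k\ge r$ the only nonzero direct image of $\cO(-k)$ is
\[
R^{r-1}\pi_*\cO(-k)=\Sym^{k-r}P^*\otimes\det P^*.
\]

From $\Lambda_0=\CC^r\oplus(t-z_n)\Lambda_0$ we obtain $\Lambda_0/(t-z_n)\Lambda_{n-1}\cong\cO^r\oplus T_{n-1}$. This gives an exact sequence
\[
0\to T_{n-1}^*\to\cO^r\oplus T_{n-1}^*\to P^*\to0.
\]
Thus $\det P$ is trivial, and $(P^*)^{\otimes(k-r)}$ has a finite left resolution by sums of bundles $(T_{n-1}^*)^{\otimes h}$ with $h\le k-r$. It contains $\Sym^{k-r}P^*$ as a direct summand. By induction, the cohomology in question lies in degrees at most
\[
(r-1)+(j-r)\frac{r-1}{r}=j\,\frac{r-1}{r}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:Q}
For every $j\ge0$, the bundle $(Q^*)^{\otimes j}$ has no higher cohomology, and $(W^*)^{\otimes j}\to\rH^0(Y,(Q^*)^{\otimes j})$ is surjective. The same holds for all Schur functors.
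\end{corollary}

\begin{proof}
The $j$-th tensor power of the complex $T^*\to W^*\otimes\cO_Y$ is a left resolution of $(Q^*)^{\otimes j}$. Its $h$-th term is a sum of copies of $(T^*)^{\otimes h}$. By Lemma \ref{lem:T}, the term with $h=0$ has no higher cohomology, and a term with $h\ge1$ has none in degrees $\ge h$. Both claims follow. Schur functors are natural direct summands of tensor powers.
\end{proof}

\subsection{Matrices with zero determinant}
Let $J\subset\Mat_r(\cO_D)$ be the subscheme defined by the $n$ coefficients of the determinant. These are homogeneous of degree $r$. The first assertion below is known (see \cite{KS05}).

\begin{lemma}\label{lem:J}
The scheme $J$ is a reduced irreducible complete intersection of codimension $n$. If $\widetilde J$ is the total space of $\Hom(\CC^r,Q)$ over $Y$, then $\rH^0(\widetilde J,\cO)=\CC[J]$.
\end{lemma}

\begin{proof}
By the Smith normal form, $\det g=0$ if and only if, at each point of $D$, the length of the cokernel of $g$ is at least the multiplicity of $D$. This says that the columns of $g$ lie in some fiber of $Q$. So, as a set, $J$ is the image of $\widetilde J$. Hence $J$ is irreducible, of dimension at most
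\[
n(r-1)+rn(r-1)=nr^2-n.
\]
It is therefore a complete intersection. It is smooth at $\mathrm{diag}(1,\dots,1,0)$, so it is reduced. By Corollary \ref{cor:Q}, the map $\CC[\Mat_r(\cO_D)]\to\rH^0(\widetilde J,\cO)$ is surjective. Its kernel is the ideal of $J$.
\end{proof}

The pairs $(E,\varphi)$ with $\det\varphi=0$ form a bundle over $\rM$ with fiber $J$. Let $\cS=\bigoplus_{e\ge0}\cS_e$ be the corresponding sheaf of algebras on $\rM$, graded by the degree in $\varphi$. Each $\cS_e$ is a vector bundle.

\subsection{Pencils}
Fix $m\ge n(r-1)$. Let $B$ be the space of pencils $A=A_0+tA_1$, regarded as maps $\cO(-1)^m\to\cO^{m+r}$ on $\PP^1$. Let $B^\circ\subset B$ be the open set where $A$ is injective on every fiber. Define
\[
Z:=\{(A,\Lambda_\bullet,\psi)\mid A\in B,\ \Lambda_\bullet\in Y,\ \psi\in\Hom(\CC^{m+r},Q),\ \psi A_0+t\psi A_1=0\}.
\]
This is the zero scheme of a section of $\Hom(\CC^m,Q)$ on a smooth variety. Its fiber over $(A,\Lambda_\bullet)$ is $\Hom_{\cO_{\PP^1}}(\operatorname{coker}A,Q)$. So the part $Z^\circ$ over $B^\circ$ is a vector bundle over $B^\circ\times Y$ of rank $rn(r-1)$, and has the expected dimension.

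\begin{lemma}\label{lem:codim}
We have $\dim(Z\setminus Z^\circ)\le\dim Z^\circ-2$.
\end{lemma}

\begin{proof}
Let $B_{j,k}$ be the set of pencils of generic rank $m-j$ such that the torsion of $\operatorname{coker}A$ at the points of $D$ has total length $k$. We claim that
\begin{equation}\label{eqn:codim}
\operatorname{codim}B_{j,k}\ge j(m+2r+j)+k(r+1).
\end{equation}

Let $I$ be the image of $A$, of degree $-c$. Since $I(1)$ is globally generated, $c\le m-j$ and $\rH^1(I(1))=0$. Let $I'\supset I$ be the preimage of the torsion at $D$. Quot schemes of a trivial bundle on $\PP^1$ are smooth of the expected dimension (\cite{Str87}), so $I'$ depends on at most
\[
(c-k)(m+r)+(m-j)(r+j)
\]
parameters. The sheaf $I$ is obtained from $I'$ by $k$ elementary modifications at points of $D$, which adds at most $k(m-j-1)$ parameters. Finally, $\dim\Hom(\cO(-1)^m,I)=m(2(m-j)-c)$. The total is
\[
cr+(m-j)(2m+r+j)-k(r+j+1)\le(m-j)(2m+2r+j)-k(r+1).
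\]
As $\dim B=2m(m+r)$, this proves \eqref{eqn:codim}.

Over $B_{j,k}\times Y$ the fiber dimension of $Z$ exceeds $rn(r-1)$ by at most $jn(r-1)+rk$. Since $m\ge n(r-1)$, this part of $Z$ has dimension at most
\[
\dim Z^\circ-j(2r+j)-k.
\]
Only the cases $j=0$, $k\le1$ remain.

If $k=0$, there is no excess, and $B\setminus B^\circ$ has codimension at least $r\ge2$. If $k=1$, the excess is the dimension of the kernel of some $t-z_i$ on $Q$. This is always at most $r$. It is $r-1$ for $Q=\cO_D^{r-1}\oplus0$, hence at most $r-1$ on a dense open subset of $Y$. So the estimate improves by one.
\end{proof}

\begin{proposition}\label{prop:poly}
\begin{enumerate}
\item Every regular function on $Z^\circ$ is the restriction of a polynomial on $B\times\Hom(\CC^{m+r},W)$.
\item The $\GL_m\times\GL_{m+r}$-module $\rH^0(Z^\circ,\cO)$, graded by the degrees in $A$ and $\psi$, is independent of $z_1,\dots,z_n$. If $z_1$ stays distinct from the other $z_i$, this remains true with the action of $G$ on the summand of $W$ at $z_1$ included.
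\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:codim}, $Z$ has the expected dimension. So it is a local complete intersection, and the Koszul complex resolves $\cO_Z$. In particular $Z$ is Cohen--Macaulay, and the same lemma gives $\rH^0(Z^\circ,\cO)=\rH^0(Z,\cO)$.

The direct image of the Koszul complex on $Y$ has terms
\[
\CC[B]\otimes\Sym(\CC^{m+r}\otimes Q^*)\otimes\textstyle\bigwedge^i(\CC^m\otimes Q^*).
\]
They have no higher cohomology by Corollary \ref{cor:Q}, so their global sections form a finite resolution of $\rH^0(Z,\cO)$. The surjectivity in that corollary, applied to the term with $i=0$, gives (1).

By cohomology and base change, the sections of each Schur functor of $Q^*$ form a vector bundle over the parameter space of the $z_i$. This bundle is $G$-equivariant over the connected open set where $z_1$ differs from the other points. So each graded piece of the resolution has constant character, which gives (2).
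\end{proof}

\section{The framed algebra is finitely generated}\label{sec:main}

We prove Theorem \ref{thm:main} first on $\PP^1$, and then reduce the general case to it.

\subsection{The projective line}

\begin{theorem}\label{thm:line}
For every effective divisor $D$ on $\PP^1$ of degree $n\ge1$, the algebra $\FF_D$ is generated by the basic sections. The dimension of $\FF_{D,\ell}$ depends only on $r$, $n$ and $\ell$. If $D$ has a simple point, so does the character of $G$ acting on the framing at that point.
\end{theorem}

\begin{corollary}\label{cor:MY}
Let $\mathbb{U}:=\bigoplus V_{\omega_{a_1}}\otimes\dots\otimes V_{\omega_{a_n}}$, summed over $0\le a_i<r$ with $r\mid\sum a_i$. For any $n$ distinct points on $\PP^1$, the algebra $\VV$ is a quotient of the finitely generated algebra $(\Sym\,\mathbb{U})^{U^n}$.
\end{corollary}

\begin{proof}
By \eqref{eqn:U}, $\FF_{D,1}\cong\mathbb{U}$. A surjection of $G^n$-modules is surjective on $U^n$-invariants.
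\end{proof}

The proof of the theorem needs one lemma from invariant theory. Let $\cP_d(\alpha,\beta)$ be the space of polynomials in the entries of three linear maps
\[
\iota,\tau:E_d\to E_{d+1},\qquad\psi_{d+1}:E_{d+1}\to W
\]
that transform under changes of bases as elements of $(\det E_d)^{-\alpha}\otimes(\det E_{d+1})^{-\beta}$. Such a polynomial defines a section of $\cL^{\alpha+\beta}\otimes\cS$ over $\rM^0$. For $d=0$, the canonical generator of $(\det E_0)^{-1}$ is $\Theta$, up to a constant.

\begin{lemma}\label{lem:castling}
Suppose that $d\ge1$ or $\alpha\ge0$. The section defined by an element of $\cP_d(\alpha,\beta)$ is a linear combination of products of $\alpha+\beta$ basic sections.
\end{lemma}

\begin{proof}
By the first fundamental theorem, the $\SL(E_{d+1})$-invariants of vectors and covectors are generated by pairings, determinants of vectors, and determinants of covectors. The product of two determinants of opposite kinds is a polynomial in the pairings. So our polynomial is a sum of terms, each a polynomial in the pairings times $|\beta|$ determinants of one kind. These determinants are maximal minors of $\psi_{d+1}$ if $\beta\ge0$, and of $(\iota,\tau):E_d\oplus E_d\to E_{d+1}$ if $\beta<0$. By averaging, we may choose this expression to be $\SL(E_d)$-invariant. By \eqref{eqn:psi}, the pairings are linear combinations of entries of $\psi_d$.

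If $d=0$, a nonzero polynomial has $\beta\ge0$. Its section is $\Theta^\alpha$ times a form of degree $\beta$ in the coordinates of $\Delta_1$.

Let $d\ge1$ and $\beta\ge0$. The coefficients of the products of minors of $\psi_{d+1}$ are $\SL(E_d)$-invariant polynomials in $\psi_d$. By the first fundamental theorem again, they are forms of degree $\alpha$ in the coordinates of $\Delta_d$. They vanish if $\alpha<0$.

Let $d\ge1$ and $\beta<0$. On $\rM^0$ there is an exact sequence
\[
0\to E_{d-1}\xrightarrow{(\tau,-\iota)}E_d\oplus E_d\xrightarrow{(\iota,\tau)}E_{d+1}\to0.
\]
It identifies $\det E_{d+1}$ with $(\det E_d)^2\otimes(\det E_{d-1})^{-1}$. This agrees up to a constant with the identifications of both sides with $\cL^{-1}$, because $\rM^0$ has only constant functions. The maximal minors of the second map are, up to sign, the complementary maximal minors of the first. After this substitution, our section is defined by an element of $\cP_{d-1}(-\beta,\alpha+2\beta)$. Since $-\beta>0$, we finish by induction on $d$.
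\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Choose $d\ge1$ with $m:=rd\ge n(r-1)$. A bundle $E\in\rM^d$ has a canonical resolution
\[
0\to E_d\otimes\cO(-1)\xrightarrow{\tau-t\iota}E_{d+1}\otimes\cO\to E(d)\to0,
\]
and every pencil in $B^\circ$ arises in this way. A trivialization of $\det E$ amounts to an isomorphism $\det E_d\cong\det E_{d+1}$. Thus
\[
\rM^d=[B^\circ/H],\qquad H:=\{(g_1,g_2)\in\GL_m\times\GL_{m+r}\mid\det g_1=\det g_2\},
\]
and $\cL$ corresponds to a character $\chi$ of $H$.

Locally on $B^\circ$, the variety $Z^\circ$ is a product with fiber $\widetilde J$. By Lemma \ref{lem:J}, the direct image of $\cO_{Z^\circ}$ is the pull-back of $\cS$. Therefore
\[
\rH^0(\rM,\cL^\ell\otimes\cS_e)=\rH^0(\rM^d,\cL^\ell\otimes\cS_e)
\]
is the space of $\chi^\ell$-semi-invariant functions on $Z^\circ$ of degree $e$ in $\psi$.

By Proposition \ref{prop:poly}(1) and the reductivity of $H$, such a function is the restriction of a semi-invariant polynomial. That polynomial lies in $\bigoplus_{\alpha+\beta=\ell}\cP_d(\alpha,\beta)$. By Lemma \ref{lem:castling}, $\rH^0(\rM,\cL^\ell\otimes\cS_e)$ is spanned by the products of $\ell$ basic sections of total degree $e$ in $\varphi$.

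Now filter the direct image of $\cO_{\rM_D}$ on $\rM$ by the degree in $\varphi$. The equations $\det\varphi=1$ have as leading forms the coefficients of $\det\varphi$, which form a regular sequence by Lemma \ref{lem:J}. So the associated graded sheaf is $\cS$. The induced filtration of $\FF_{D,\ell}$ is exhaustive, since sections may be computed over the finite type stack $\rM^d$. We obtain an injection
\[
\operatorname{gr}\FF_{D,\ell}\hookrightarrow\bigoplus_e\rH^0(\rM,\cL^\ell\otimes\cS_e).
\]
The target is spanned by products of basic sections, and these lift to $\FF_{D,\ell}$. So the map is an isomorphism, and by induction on $e$ the same products span $\FF_{D,\ell}$. The assertions on dimensions and characters follow from Proposition \ref{prop:poly}(2).
\end{proof}

\subsection{Curves of arbitrary genus}

\begin{theorem}\label{thm:genus}
Let $D=\sum_{i=1}^kN_ip^i$, with $N_i\ge1$, be a divisor of degree $n\ge1$ on a smooth projective curve $C$. Then $\FF_{C,D}$ is finitely generated, and
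\[
\dim\FF_{C,D,\ell}=\sum_{\vec\nu}\dim\VV_{\ell,\vec\nu}\,\prod_{j=1}^n\dim V_{\nu^j},
\]
where the conformal blocks are taken at any $n$ distinct points of $C$.
\end{theorem}

\begin{proof}
Let $\cH_{\ell,\lambda}$ be the integrable highest weight $\widehat{\fsl}_r$-module of level $\ell$. Grade it by \emph{depth}, so that $V_\lambda$ has depth zero. Let $\cH^{(N)}_{\ell,\lambda}$ be the subspace killed by $\fsl_r\otimes t^N\CC[[t]]$. Projection to the Cartan component makes
\[
R_N:=\bigoplus_{\ell,\lambda}\cH^{(N)}_{\ell,\lambda}
\]
a commutative algebra.

Choose formal coordinates at the $p^i$. Let $\FF_{\infty,\ell}$ be the union of the spaces $\FF_{C,D',\ell}$ over all $D'$ supported on these points. Changing the gluing at $p^i$ gives commuting actions of $k$ copies of $\widehat{\fsl}_r$ on $\FF_{\infty,\ell}$. They have level $\ell$ and satisfy the Leibniz rule. Each vector is killed by $\fsl_r\otimes t^N\CC[[t]]$ for large $N$. The real root vectors come from algebraic actions of additive groups, so they act locally nilpotently. A module with these properties is a direct sum of integrable highest weight modules (\cite{DLM97}).

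By \eqref{eqn:U}, the highest weight vectors are the conformal blocks of $(C,p^1,\dots,p^k)$. This gives the following well-known decomposition (compare \cite{Tel98}) and its subspace of invariants:
\begin{equation}\label{eqn:PW}
\FF_{\infty,\ell}=\bigoplus_{\vec\lambda}\VV_{\ell,\vec\lambda}\otimes\bigotimes_i\cH_{\ell,\lambda^i},
\qquad
\FF_{C,D,\ell}=\bigoplus_{\vec\lambda}\VV_{\ell,\vec\lambda}\otimes\bigotimes_i\cH^{(N_i)}_{\ell,\lambda^i}.
\end{equation}

Filter these spaces lexicographically, first by total depth and then by $\sum_i\langle\lambda^i,2\rho^\vee\rangle$. In a tensor product of two highest weight modules, every summand other than the Cartan component is generated either in positive depth, or in depth zero by a vector of smaller weight. Multiplication is equivariant, so it respects the filtration, and only the Cartan component contributes to the associated graded product. Hence $\operatorname{gr}\FF_{C,D}$ is the subalgebra of
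\[
\VV\otimes R_{N_1}\otimes\dots\otimes R_{N_k}
\]
on which levels and weights match. This is the invariant ring of a torus. The algebra $\VV$ is finitely generated on every stable pointed curve (\cite[Theorem 1.1]{MY18}), and the unstable cases follow by adding points of weight zero. So it remains to show that $R_N$ is finitely generated.

Take $C=\PP^1$ and $D=Np+p'$, and let $R'$ be the algebra of $U$-invariants at $p'$. It is finitely generated by Theorem \ref{thm:line}. The two-point blocks $\VV_{\ell,(\lambda,\lambda^*)}$ are one-dimensional and form a polynomial ring, so \eqref{eqn:PW} gives $\operatorname{gr}R'\cong R_N$. Here the filtration comes from an algebra grading. The torus at $p'$ records $\lambda$, and the rotation of $\PP^1$ fixing $p$ and $p'$ records the depth, up to an additive function of $(\ell,\lambda)$. Thus $R_N\cong R'$ is finitely generated.

Finally, $\dim\cH^{(N)}_{\ell,\lambda}$ is the multiplicity of $V_{\lambda^*}$ at $p'$ in $\FF_{Np+p',\ell}$. By Theorem \ref{thm:line} we may replace $Np$ by $N$ distinct points. So this dimension is
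\[
\sum_{\nu^1,\dots,\nu^N}\dim\VV_{\ell,(\lambda^*,\nu^1,\dots,\nu^N)}\prod_j\dim V_{\nu^j},
\]
with conformal blocks on $\PP^1$. Substitute this into \eqref{eqn:PW} and apply the factorization rule.
\end{proof}

\section{Generators of the algebra of conformal blocks}\label{sec:conj}

We now prove Theorem \ref{thm:conj}. Throughout, $D$ is a reduced divisor on $\PP^1$. The effective cone is spanned by the classes $(\ell,\vec\lambda)$ with $\VV_{\ell,\vec\lambda}\ne0$. It lies in the cone over a product of $n$ alcoves, and each class of level one is a vertex of that product. So every effective class of level one is the primitive vector of an extremal ray.

\subsection{Rank three}

\begin{proposition}\label{prop:three}
For $r=3$, the algebra $\VV$ is generated in level one.
\end{proposition}

We have $W=\bigoplus_{i=1}^n\CC^3$. So $\Delta_d$ splits into components
\[
\Delta_a\in\FF_{D,1}\otimes\bigotimes_i\textstyle\bigwedge^{a_i}\CC^3,\qquad a\in\{0,1,2,3\}^n,\quad|a|:=\sum a_i=3d.
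\]
Let $P_a\subset\FF_{D,1}$ be the span of the coordinates of $\Delta_a$.

The space $P_a$ is nonzero. To see this, cut the sequence $1,2,3,1,2,3,\dots$ of length $3d$ into consecutive pieces of lengths $a_1,\dots,a_n$. The $i$-th piece selects $a_i$ rows of $K_d$ at $z_i$. At $g=1$ the resulting minor is, up to sign, a product of three Vandermonde determinants in distinct points.

Thus $P_a\cong\bigotimes_i(\bigwedge^{a_i}\CC^3)^*$. Since $\FF_{D,1}$ is multiplicity free, $P_a$ depends only on $a$ modulo $3$. Define the \emph{energy} of $P_a$ to be the number of $i$ with $a_i\not\equiv0\pmod3$. The energy of a product of such spaces is the sum of the energies of its factors.

At one point, the non-Cartan summands of $\bigwedge^{a_i}\CC^3\otimes\bigwedge^{b_i}\CC^3$ are as follows, with indices taken modulo $3$:
\begin{equation}\label{eqn:table}
\textstyle
\bigwedge^2\subset\bigwedge^1\otimes\bigwedge^1,\qquad
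\bigwedge^1\subset\bigwedge^2\otimes\bigwedge^2,\qquad
\bigwedge^0\subset\bigwedge^1\otimes\bigwedge^2.
\end{equation}

\begin{lemma}\label{lem:two}
The space $\FF_{D,2}$ is spanned by the images of the Cartan components of the modules $P_a\otimes P_b$.
\end{lemma}

\begin{proof}
Fix a type $\vec\lambda$ and consider the corresponding isotypic part. The invariants for the copy of $G$ at $z_i$ form $\FF_{D-z_i}$, so we may discard the points with $\lambda^i=0$. If none remain, the space is spanned by $\Theta^2$. So assume that every $\lambda^i$ is nonzero.

By Theorem \ref{thm:line}, the products $P_aP_b$ span $\FF_{D,2}$. By induction on the energy, it suffices to show that a non-Cartan summand of $P_a\otimes P_b$ of type $\vec\lambda$ maps into a sum of products of smaller energy. By \eqref{eqn:table}, such a summand is non-Cartan at some point $i$ with $a_i=b_i\in\{1,2\}$.

Choose representatives modulo $3$ so that every pair $(a_j,b_j)$ is one of
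\begin{equation}\label{eqn:pairs}
(0,0),\ (1,0),\ (3,2);\qquad(0,1),\ (1,2),\ (2,3);\qquad(1,1),\ (2,2),\ (2,1).
\end{equation}
This list is symmetric in $a$ and $b$. After exchanging them if necessary, we have $|a|=3d\le|b|=3d'$.

For a basis $\{w\}$ of $W$, consider the operator $\delta:=\sum_w(w^*\lrcorner)\otimes(w\wedge)$ on $\bigwedge W\otimes\bigwedge W$. Every column of $K_d$ is a column of $K_{d'}$, so $\delta(\Delta_d\otimes\Delta_{d'})=0$. Write $\delta=\sum_j\delta_j$ according to the points of $D$, and let $\epsilon_j$ be the $j$-th unit vector. The component of multidegree $(a-\epsilon_i,b+\epsilon_i)$ of this relation is
\[
\delta_i(\Delta_a\otimes\Delta_b)=-\sum_{j\ne i}\delta_j(\Delta_{a-\epsilon_i+\epsilon_j}\otimes\Delta_{b+\epsilon_i-\epsilon_j}),
\]
where terms with an index outside $\{0,1,2,3\}$ are zero.

Up to a nonzero constant, $\delta_i$ is the projection to the non-Cartan summand at $i$. So the coordinates of the left side span a space containing the image of our summand.

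In each term on the right, the energy at $i$ has dropped by one. At $j$, the pair $(a_j,b_j)$ has become $(a_j+1,b_j-1)$. For the first three pairs in \eqref{eqn:pairs} the term is zero. For the next three the energy at $j$ is unchanged, and for the last three it drops. So every term on the right has smaller energy.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}]
Consider a non-Cartan summand of $P_a\otimes P_b$, of type $\vec\lambda$. By Lemma \ref{lem:two}, it maps into the sum of the products $P_{a'}P_{b'}$ whose Cartan component has type $\vec\lambda$. By \eqref{eqn:table}, these have smaller energy than $P_aP_b$.

Now take a tensor product $P_{a^1}\otimes\dots\otimes P_{a^\ell}$. Up to a scalar, the Casimir operator of $G^n$ on it is a sum of Hermitian operators, one for each pair of factors. Each of these attains its largest eigenvalue exactly on the subspace that is Cartan in that pair. So the intersection of these subspaces is the Cartan component of the whole product. Taking orthogonal complements, the complement of the Cartan component is the sum of the subspaces that are non-Cartan in some pair.

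By the first paragraph, this complement maps into a sum of products of smaller energy. By Theorem \ref{thm:line} and induction on the energy, $\FF_{D,\ell}$ is spanned by images of Cartan components. Their highest weight vectors are products of $\ell$ conformal blocks of level one, and by \eqref{eqn:U} these span the level $\ell$ part of $\VV$.
\end{proof}

\subsection{Higher rank}

\begin{proposition}\label{prop:four}
Let $r\ge4$ and $n\ge5$. There is a class of level two that lies on no extremal ray of the effective cone, and in which $\VV$ has a minimal generator.
\end{proposition}

\begin{proof}
We may take $n=5$, giving weight zero to any further points.

For $r\ge5$, take
\[
\vec\lambda=(\omega_2,\omega_2,\omega_2,\omega_1,(\omega_3+\omega_4)^*).
\]
By the Pieri rule, $\dim\VV_{2,\vec\lambda}$ counts the ways to build the diagram with columns of lengths $4$ and $3$ from vertical strips of sizes $2,2,2,1$. There are four ways.

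Suppose that $(2,\vec\lambda)$ is a sum of two effective classes of level one. The summand containing $\omega_4^*$ selects some of the numbers $2,2,2,1$, with sum congruent to $4$ modulo $r$. There are exactly three such selections. So the decomposable sections span a space of dimension at most three, and there is a minimal generator. The class is a sum of two different effective classes of level one, so it is not extremal.

For $r=4$, take
\[
\vec\lambda=(\omega_2,\omega_2,\omega_2,\omega_2,\omega_1+\omega_3).
\]
At level two, the fusion product of $\omega_2$ with itself contains both $0$ and $\omega_1+\omega_3$. So $\VV_{2,\vec\lambda}\ne0$. Any summand of level one would have $\sum a_i$ odd, so no nonzero section is decomposable. Twice the class is the sum of the level two classes
\[
(\omega_2,\omega_2,0,0,\omega_1+\omega_3),\qquad(\omega_2,\omega_2,2\omega_2,2\omega_2,\omega_1+\omega_3).
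\]
Both are effective, because $2\omega_2$ is self-dual. So the class is not extremal.
\end{proof}

\section{Singular curves}\label{sec:singular}

This section proves Theorem \ref{thm:singular}. Let $X$ be a connected reduced projective curve with smooth marked points. Its algebra of conformal blocks $\VV_X$ is the sum of the spaces of sections of $\cL^\ell$, twisted by weights at the marked points, on the stack of quasi parabolic $G$-bundles on $X$. See \cite{BF19} for the comparison with the Lie-theoretic definition.

Let $D$ be a divisor on the normalization, supported over the singular points, whose ideal $I_D$ is contained in $\cO_X$. By gluing, the stack of $G$-bundles on $X$ is the quotient of the stack of $D$-framed bundles on the normalization by $G(\cO_X/I_D)$. This group has no nontrivial characters, and the determinant line bundles correspond. So $\VV_X$ is computed by taking invariants.

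\begin{proof}[Proof of Theorem \ref{thm:singular}(1)]
Suppose that $D_1,\dots,D_k\subset C$ are contracted and $p^1,\dots,p^n$ are marked. Set $D:=\sum D_j+\sum p^i$. Then $\VV_X=\FF_{C,D}^{G^k\times U^n}$, which is finitely generated by Theorem \ref{thm:genus}.
\end{proof}

For the counterexample we use a theorem of Nagata (\cite{Nag59}). For sixteen very general points $[q_1],\dots,[q_{16}]\in\PP^2$, a curve of degree $e$ with multiplicity at least $m\ge1$ at each of them has $e>4m$.

\begin{proof}[Proof of Theorem \ref{thm:singular}(2)]
Glue twenty copies of $\PP^1$ at $t=0$. Declare a tuple of germs $(f_1,\dots,f_{20})$ to be regular if
\[
f_1(0)=\dots=f_{20}(0),\qquad\sum_{i=1}^{16}f_i'(0)\,q_i=0\in\CC^3.
\]
Mark the point at infinity on each of the last four components. Call the result $X$.

For the divisor $2[0]$ on $\PP^1$, a framing of the trivial bundle can be normalized to $1+tx$ with $x\in\fsl_r$. By Theorem \ref{thm:line}, $\FF_{2[0],\ell}\subset\CC[\fsl_r]$ is spanned by products of at most $\ell$ minors of $x$. Each marked component contributes the sum of the $V_\lambda\subset\CC[G/U]$ of level at most $\ell$. So the level $\ell$ part of $\VV_X$ consists of the $G$-invariant elements of
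\[
\FF_{2[0],\ell}^{\otimes16}\otimes\Bigl(\bigoplus_{\text{level}(\lambda)\le\ell}V_\lambda\Bigr)^{\otimes4}
\]
that depend on $(x_1,\dots,x_{16})$ only through $\sum x_i\otimes q_i$. This algebra is bigraded by $\ell$ and the degree $e$ in the $x_i$.

Fix a nilpotent matrix $y$ of rank one. Restricting each $x_i$ to $\CC y$ defines a homomorphism of bigraded algebras
\[
\sigma:\VV_X\to\CC[\CC^3]\otimes\CC[(G/U)^4][\Theta].
\]
A minor of $sy$ has degree at most one in $s$. So an element of the image of bidegree $(\ell,e)$ has degree at most $\ell$ in each direction $q_i$. Equivalently, it has multiplicity at least $e-\ell$ at each $[q_i]$. By Nagata's theorem, every bidegree $(\ell,e)\ne(0,0)$ of the image satisfies $e/\ell<4/3$.

Conversely, let $m\ge1$, $e=4m+1$ and $\ell=3m+1$. Since $\binom{e+2}{2}>16\binom{m+1}{2}$, there is a nonzero form $h$ of degree $e$ with multiplicity at least $m$ at each $[q_i]$. Let $\eta\in\fsl_r^*$ be a highest weight vector, for some Borel subgroup, with $\eta(y)\ne0$. The function
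\[
h\Bigl(\sum_i\eta(x_i)\,q_i\Bigr)
\]
has degree at most $\ell$ in each $\eta(x_i)$, so it lies in $\FF_{2[0],\ell}^{\otimes16}$. It generates a copy of the self-dual module $V_{e\omega_1+e\omega_{r-1}}$.

Since $e\le2\ell$, this highest weight is a sum of four dominant weights of level at most $\ell$. Pair our copy with the Cartan component of the tensor product of the four corresponding modules. This gives an element of $\VV_X$ of bidegree $(\ell,e)$, and its image under $\sigma$ is nonzero because $\eta(y)\ne0$.

So the supremum of $e/\ell$ on the image of $\sigma$ is $4/3$, and it is not attained. The image is therefore not finitely generated, and neither is $\VV_X$.
\end{proof}

\begin{thebibliography}{FKLMM01}

\bibitem[BF19]{BF19} P. Belkale and N. Fakhruddin, Triviality properties of principal bundles on singular curves, \emph{Algebr. Geom.} 6 (2019).

\bibitem[BG19]{BG19} P. Belkale and A. Gibney, On finite generation of the section ring of the determinant of cohomology line bundle, \emph{Trans. Amer. Math. Soc.} 371 (2019).

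\bibitem[CT06]{CT06} A.-M. Castravet and J. Tevelev, Hilbert's 14th problem and Cox rings, \emph{Compos. Math.} 142 (2006).

\bibitem[DW00]{DW00} H. Derksen and J. Weyman, Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients, \emph{J. Amer. Math. Soc.} 13 (2000).

\bibitem[DLM97]{DLM97} C. Dong, H. Li and G. Mason, Regularity of rational vertex operator algebras, \emph{Adv. Math.} 132 (1997).

\bibitem[Fei26]{Fei26} J. Fei, Three-point conformal blocks in type A via theta bases and Laurent phenomenon algebras, arXiv:2612.05264.

\bibitem[FFL11]{FFL11} B. Feigin, E. Feigin and P. Littelmann, Zhu's algebras, $C_2$-algebras and abelian radicals, \emph{J. Algebra} 329 (2011).

\bibitem[FKLMM01]{FKLMM01} B. Feigin, R. Kedem, S. Loktev, T. Miwa and E. Mukhin, Combinatorics of the $\widehat{\mathfrak{sl}}_2$ spaces of coinvariants, \emph{Transform. Groups} 6 (2001).

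\bibitem[Fgn10]{Fgn10} E. Feigin, Systems of correlation functions, coinvariants and the Verlinde algebra, arXiv:1003.2949.

\bibitem[GG09]{GG09} M. Gaberdiel and T. Gannon, Zhu's algebra, the $C_2$ algebra, and twisted modules, \emph{Contemp. Math.} 497 (2009).

\bibitem[Gro97]{Gro97} F. Grosshans, \emph{Algebraic homogeneous spaces and invariant theory}, Lecture Notes in Math. 1673, Springer, 1997.

\bibitem[KS05]{KS05} T. Ko\v{s}ir and B. A. Sethuraman, Determinantal varieties over truncated polynomial rings, \emph{J. Pure Appl. Algebra} 195 (2005).

\bibitem[LS97]{LS97} Y. Laszlo and C. Sorger, The line bundles on the moduli of parabolic $G$-bundles over curves and their sections, \emph{Ann. Sci. \'Ecole Norm. Sup.} 30 (1997).

\bibitem[Man13]{Man13} C. Manon, The algebra of $\SL_3(\CC)$ conformal blocks, \emph{Transform. Groups} 18 (2013).

\bibitem[MY17]{MY17} H.-B. Moon and S.-B. Yoo, Finite generation of the algebra of type A conformal blocks via birational geometry, arXiv:1709.00519.

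\bibitem[MY18]{MY18} H.-B. Moon and S.-B. Yoo, Finite generation of the algebra of type A conformal blocks via birational geometry II: higher genus, arXiv:1810.13136.

\bibitem[Nag59]{Nag59} M. Nagata, On the 14-th problem of Hilbert, \emph{Amer. J. Math.} 81 (1959).

\bibitem[NT92]{NT92} T. Nakanishi and A. Tsuchiya, Level-rank duality of WZW models in conformal field theory, \emph{Comm. Math. Phys.} 144 (1992).

\bibitem[Pau96]{Pau96} C. Pauly, Espaces de modules de fibr\'es paraboliques et blocs conformes, \emph{Duke Math. J.} 84 (1996).

\bibitem[Str87]{Str87} S. A. Str{\o}mme, On parametrized rational curves in Grassmann varieties, in \emph{Space curves}, Lecture Notes in Math. 1266, Springer, 1987.

\bibitem[Tel98]{Tel98} C. Teleman, Borel--Weil--Bott theory on the moduli stack of $G$-bundles over a curve, \emph{Invent. Math.} 134 (1998).

\bibitem[TUY89]{TUY89} A. Tsuchiya, K. Ueno and Y. Yamada, Conformal field theory on universal family of stable curves with gauge symmetries, \emph{Adv. Stud. Pure Math.} 19 (1989).

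\bibitem[Wey03]{Wey03} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Univ. Press, 2003.

\bibitem[Wil21]{Wil21} A. Wilson, Compactifications of moduli of $G$-bundles and conformal blocks, arXiv:2104.07549.

\bibitem[ZZ26]{ZZ26} Y. Zhang and M. Zhou, Moduli spaces and the algebra of conformal blocks, arXiv:2603.17517.

\end{thebibliography}

\end{document}
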